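\documentclass{amsart}

\title{A short proof of the relative bicommutant theorem for corona algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{InnerTh}{Theorem}
\newenvironment{Th}[1]
{\renewcommand\theInnerTh{#1}\InnerTh}
{\endInnerTh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\Mul}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\begin{abstract}
T. Giordano and P. W. Ng used the theory of absorbing extensions to carry
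Voiculescu's bicommutant theorem over to the corona of a $\sigma$-unital stable
simple purely infinite C*-algebra. We give a short proof of their result which
needs no absorption theorem. It applies to every $\sigma$-unital nonunital
C*-algebra which is simple or has a simple corona, and so it answers Pedersen's
question without the assumption of stability.
\end{abstract}

\maketitle

\section{Introduction}

Write $\K$ for the compact operators on a separable infinite dimensional Hilbert
space $\hh$. One of the first applications that D. Voiculescu made of his
noncommutative Weyl--von Neumann theorem concerns the Calkin algebra
$\bb(\hh)/\K$.

\begin{Th}{A}
(\cite{Voiculescu}, Corollary 1.9)
Each separable unital sub-C*-algebra of $\bb(\hh)/\K$ is its own relative
bicommutant.
\label{Th:A}
\end{Th}

The Calkin algebra is the case $\B=\K$ of the corona $\Mul(\B)/\B$, where
$\Mul(\B)$ is the multiplier algebra of a C*-algebra $\B$. G. K. Pedersen
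(\cite{PedersenCC}, Remark 10.11) raised the question of whether Theorem
\ref{Th:A} holds in every simple corona of a $\sigma$-unital C*-algebra.
T. Giordano and P. W. Ng settled the stable case.

\begin{Th}{B}
(\cite{GN}, Theorem B)
If $\B$ is a $\sigma$-unital, stable, simple, purely infinite C*-algebra, then
each separable unital sub-C*-algebra of $\Mul(\B)/\B$ is its own relative
bicommutant.
\label{Th:B}
\end{Th}

For separable $\B$, their proof applies the absorption theorem of Elliott and
Kucerovsky \cite{EK}. The general case is reduced to this one by means of
bidiagonal series and separable purely infinite subalgebras. Kucerovsky and
Mathieu \cite{KM} later treated separable simple nuclear $\B$, again through
absorption. For ultraproducts of primitive C*-algebras, Farah \cite{Farah} proved
an analogue of Theorem \ref{Th:A} using model theory and second duals.

In this note we prove the following statement directly. It contains Theorems
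\ref{Th:A} and \ref{Th:B}.

\begin{Th}{C}
Let $\B$ be a $\sigma$-unital nonunital C*-algebra such that $\B$ or
$\Mul(\B)/\B$ is simple. Let $\A$ be a separable unital sub-C*-algebra of
$\Mul(\B)/\B$.

Then for each $x\in\Mul(\B)/\B$ there is a positive contraction
$h\in\A'\cap\Mul(\B)/\B$ with $\|[h,x]\|=\dist(x,\A)$.
\label{Th:C}
\end{Th}

The idea is to imitate von Neumann's proof of his bicommutant theorem, which
tests $x$ against the projection onto $\overline{\A\xi}$ for a suitable vector
$\xi$. Excising a state gives an element $e$ which behaves like the rank one
projection onto $\xi$. A quasicentral approximate unit of the ideal generated by
$e$ in $C^*(\A,e)$ then takes the place of the projection onto
$\overline{\A\xi}$. We use no extension theory, no form of the Weyl--von Neumann
theorem, and no reduction to separable $\B$.

Several of the steps have precedents. The Hahn--Banach argument which selects the
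state is Arveson's (\cite{Arveson}, p. 344). Glimm's lemma is combined with
excision in, for instance, \cite{KP}. The summation at the end is of the kind
used for Kasparov's technical theorem \cite{Higson} and for the countable
degree-1 saturation of coronas \cite{FH}. Approximate commutants go back to
Hadwin \cite{Hadwin}. The closest argument to ours is Farah's, which also starts
from Glimm's lemma and passes from approximate to exact commutation. In fact, the
bicommutant theorem for a simple corona can also be deduced by applying Theorem 1
of \cite{Farah} to its ultrapower and then using \cite{FH}, although we have not
seen this recorded. We use neither result. The short Lemma \ref{lem:key} replaces
the analysis in \cite{Farah}.

The note is organized as follows. In Section 2 we recall three classical facts
and show that states of the corona can be excised inside $\B$. In Section 3 we
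prove Theorem \ref{Th:C} for simple $\B$, and with it Theorem \ref{Th:B}
(Corollary \ref{cor:main}).

Section 4 contains two complements, which are not needed for Theorem \ref{Th:B}.
The first is the case of a simple corona. The second is a direct proof of the
reflexivity theorem for non-self-adjoint subalgebras (\cite{GN}, Theorem 4.3).

\section{Preliminaries on excision of states}

Throughout, $\B$ is a $\sigma$-unital nonunital C*-algebra and
$\pi:\Mul(\B)\to\Mul(\B)/\B$ is the quotient map. We fix a strictly positive
element $b\in\B$ and an approximate unit $(u_k)_{k\geq1}$ of $\B$ with
$u_{k+1}u_k=u_k$. States of $\Mul(\B)/\B$ are identified with states of
$\Mul(\B)$ vanishing on $\B$. A unital subalgebra is one which contains the unit
of the ambient algebra.

We use the following textbook results, none of which requires separability.

\begin{thm}
Let $\D$ be a unital C*-algebra.
\begin{enumerate}
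\item (Glimm's lemma; \cite{Dixmier}, 11.2.1) If $\D\subseteq\bb(\hh)$ acts
irreducibly on a Hilbert space $\hh$, then each state of $\D$ which vanishes on
the compact operators in $\D$ is a weak* limit of pure states.
\item (Excision; \cite{AAP}, Proposition 2.2) For each pure state $\phi$ of $\D$
there is a net of positive norm one elements $t_\lambda\in\D$ with
$\|t_\lambda(c-\phi(c))t_\lambda\|\to0$ for all $c\in\D$.
\item (Quasicentral approximate units; \cite{Arveson}, Theorem 1) Each closed
two-sided ideal of $\D$ has an approximate unit of positive contractions
$h_\lambda$ with $\|[h_\lambda,c]\|\to0$ for all $c\in\D$.
\end{enumerate}
\label{thm:classical}
\end{thm}

Simplicity enters the proof of Theorem \ref{Th:B} only through the next
proposition.

\begin{prop}
Suppose that $\B$ is simple. Let $\phi$ be a state of $\Mul(\B)$ vanishing on
$\B$, let $F\subset\Mul(\B)$ be finite, and let $\epsilon>0$.

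Then there is a positive norm one element $e\in\B$ such that
$$\|e(c-\phi(c))e\|<\epsilon\qquad(c\in F).$$
\label{prop:excision}
\end{prop}

\begin{proof}
An irreducible representation of $\B$ is faithful, so it extends to a faithful
irreducible representation of $\Mul(\B)$. If $c\in\Mul(\B)$ acts as a compact
operator, then $u_kc\to c$ in norm, and so $c\in\B$. Hence Theorem
\ref{thm:classical} (1) and (2) give $t\in\Mul(\B)$ with
\begin{equation}
\|t\|=1\quad\text{and}\quad\|t^*(c-\phi(c))t\|<\epsilon/2\qquad(c\in F).
\label{eq:t}
\end{equation}
Since $\|tu_k\|\to1$, there is $u\in\B$ with $\|tu\|=1$ and $\|u\|^2\leq2$. Take
$e=(tu)(tu)^*$.
\end{proof}

\section{The relative bicommutant theorem}

We begin with three lemmas. The first selects a state, the second produces
elements of $\B$ which almost commute with a given algebra, and the third lets us
add these elements up.

\begin{lem}
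Let $\A$ be a linear subspace of a unital C*-algebra $\D$, and let $x\in\D$.

Then $\D$ has a state $\phi$ such that
$\phi((x-a)^*(x-a))\geq\dist(x,\A)^2$ for all $a\in\A$.
\label{lem:HB}
\end{lem}

\begin{proof}
We may assume that $d=\dist(x,\A)>0$. By the Hahn--Banach theorem there is a norm
one functional $f$ with $f(\A)=0$ and $f(x)=d$. By polar decomposition,
$f=\langle\sigma(\cdot)\xi,\eta\rangle$ for a unital representation $\sigma$ and
unit vectors $\xi,\eta$. Then $d=f(x-a)\leq\|\sigma(x-a)\xi\|$ for $a\in\A$, so
the vector state of $\xi$ will do.
\end{proof}

\begin{lem}
Suppose that $\B$ is simple. Let $\E$ be a separable unital sub-C*-algebra of
$\Mul(\B)$ containing $b$, let $X\in\Mul(\B)$, and put
$d=\dist(\pi(X),\pi(\E))$.

Then for each finite $F\subset\E$ and $\epsilon>0$ there is a positive
contraction $h\in\B$ with
$$\|bh\|<\epsilon,\qquad\|[h,a]\|<\epsilon\quad(a\in F),\qquad
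\|[h,X]\|>d-\epsilon.$$
\label{lem:key}
\end{lem}

\begin{proof}
Let $\phi$ be the state of the corona given by Lemma \ref{lem:HB} for $\pi(\E)$
and $\pi(X)$, and put $\C=C^*(\E,X)$. Fix a free ultrafilter $\omega$ on
$\mathbb{N}$. The norm ultrapower $\Mul(\B)_\omega$ contains $\Mul(\B)$ as the
constant sequences and $\B_\omega$ as a closed ideal. As $\C$ is separable,
Proposition \ref{prop:excision} gives a positive norm one element
$e\in\B_\omega$ with
$$ece=\phi(c)e^2\qquad(c\in\C).$$
Choose a state of $\Mul(\B)_\omega$ with value $1$ at $e$, and let
$\Mul(\B)_\omega$ act on its GNS space, with cyclic vector $\xi$. Then
$e\xi=\xi$, and therefore
\begin{equation}
ec\xi=ece\xi=\phi(c)\xi\qquad(c\in\C).
\label{eq:rankone}
\end{equation}
In particular $\langle c\xi,\xi\rangle=\phi(c)$ for $c\in\C$, so
$\dist(X\xi,\E\xi)\geq d$ by the choice of $\phi$.

Let $\J$ be the closed ideal of $C^*(\E,e)$ generated by $e$. It is the closed
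span of the words $a_0ea_1\cdots ea_n$ with $n\geq1$ and $a_i\in\E$. Such a word
lies in $\B_\omega$. It is annihilated on the left by $b$, because
$\|ba_0e\|^2=\phi(a_0^*b^2a_0)=0$. By (\ref{eq:rankone}), it maps $X\xi$ to a
scalar multiple of $a_0\xi$. Thus
$$\J\subseteq\B_\omega,\qquad b\J=0,\qquad\J X\xi\subseteq\overline{\E\xi}.$$

Let $(h_\lambda)$ be an approximate unit of $\J$ which is quasicentral in
$C^*(\E,e)$. Then $h_\lambda\xi=h_\lambda e\xi\to\xi$, while
$h_\lambda X\xi\in\overline{\E\xi}$. Hence
$$\|[h_\lambda,X]\|\geq\|Xh_\lambda\xi-h_\lambda X\xi\|
\geq d-\|X\|\,\|h_\lambda\xi-\xi\|\longrightarrow d.$$
So some $h_\lambda$ satisfies the required inequalities in $\Mul(\B)_\omega$.
Represent it by a sequence of positive contractions in $\B$. Then
$\omega$-almost every term satisfies them too.
\end{proof}

\begin{lem}
Every bounded sequence in $\B$ which tends strictly to $0$ has a subsequence
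$(y_n)$ such that $\sum_ny_n$ converges strictly and
$$\Big\|\pi\Big(\sum_ny_n\Big)\Big\|=\limsup_n\|y_n\|,$$
and such that the same holds for every further subsequence.
\label{lem:sum}
\end{lem}

\begin{proof}
For fixed $k$, any sufficiently late term $y$ of the sequence is close to
$(1-u_k)y(1-u_k)$, and hence to $(u_l-u_k)y(u_l-u_k)$ for large $l$. So we can
choose a subsequence $(y_n)$ and indices $k_1<l_1<k_2<l_2<\cdots$ such that
$$\|y_n-z_n\|<2^{-n},\quad\text{where }z_n=g_ny_ng_n\text{ and }
g_n=u_{l_n}-u_{k_n}.$$
It suffices to treat $(z_n)$; the argument applies equally to its subsequences.

We have $g_nu_j=0$ for $j<k_n$. Thus the $g_n$ are pairwise orthogonal, and the
norm of a finite sum of distinct $z_n$ is the largest of their norms. It follows
that $Z=\sum_nz_n$ converges strictly and that
$\|\pi(Z)\|\leq\limsup\|z_n\|$. For $y\in\B$ we have
$z_n^*(Z-y)=z_n^*z_n-z_n^*y$ and $\|z_n^*y\|\to0$. Hence
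$\|Z-y\|\geq\limsup\|z_n\|$, which is the reverse inequality.
\end{proof}

\begin{thm}
Let $\B$ be a $\sigma$-unital nonunital simple C*-algebra, let $\A$ be a
separable unital sub-C*-algebra of $\Mul(\B)/\B$, and let $x\in\Mul(\B)/\B$.

Then there is a positive contraction $h\in\A'\cap\Mul(\B)/\B$ with
$\|[h,x]\|=\dist(x,\A)$.
\label{thm:main}
\end{thm}

If $x$ lies in the relative bicommutant of $\A$, then $[h,x]=0$, and so $x\in\A$.
This gives the next corollary. It includes Theorem \ref{Th:B}, since a nonzero
stable C*-algebra is nonunital.

\begin{cor}
Let $\B$ be a $\sigma$-unital nonunital simple C*-algebra, and let $\A$ be a
separable unital sub-C*-algebra of $\Mul(\B)/\B$.

Then
$$(\A'\cap\Mul(\B)/\B)'\cap\Mul(\B)/\B=\A.$$
\label{cor:main}
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=\dist(x,\A)$. Lift $x$ to $X\in\Mul(\B)$, and lift a dense sequence of
$\A$ to $(a_j)$. Lemma \ref{lem:key}, applied to $\E=C^*(1,b,a_1,a_2,\dots)$,
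gives positive contractions $h_n\in\B$ with
$$\|bh_n\|<2^{-n},\qquad\|[h_n,a_j]\|<2^{-n}\quad(j\leq n),\qquad
\|[h_n,X]\|>d-2^{-n}.$$
Since $b$ is strictly positive, $h_n\to0$ strictly, and hence $[h_n,X]\to0$
strictly. Pass to a subsequence along which the conclusion of Lemma
\ref{lem:sum} holds for both sequences.

Then $h=\pi(\sum_nh_n)$ is a positive contraction. It commutes with $\A$, because
each series $\sum_n[h_n,a_j]$ converges in norm in $\B$. Moreover,
$$\|[h,x]\|=\Big\|\pi\Big(\sum_n[h_n,X]\Big)\Big\|=\limsup_n\|[h_n,X]\|\geq d.$$
Finally, $\|[h,x]\|=\|[h-\tfrac12,x-a]\|\leq\|x-a\|$ for all $a\in\A$, so
equality holds.
\end{proof}

\section{Pedersen's question and reflexivity}

We first complete the proof of Theorem \ref{Th:C}, which answers Pedersen's
question as he posed it.

\begin{thm}
Theorem \ref{thm:main} and Corollary \ref{cor:main} remain true if
$\Mul(\B)/\B$, rather than $\B$, is assumed to be simple.
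\end{thm}

\begin{proof}
Simplicity of $\B$ was used only to find $t$ as in (\ref{eq:t}). The corona of a
$\sigma$-unital nonunital C*-algebra is unital and infinite dimensional. If it is
simple, then its irreducible representations are faithful and contain no nonzero
compact operators. So Theorem \ref{thm:classical} (1) and (2) apply to $\phi$ in
the corona. Lifting, we get a positive contraction $f\in\Mul(\B)$ with
$\|\pi(f)\|=1$ and $\|\pi(f(c-\phi(c))f)\|<\epsilon/2$ for $c\in F$. Since
$\|(1-u_k)y(1-u_k)\|\to\|\pi(y)\|$ for all $y\in\Mul(\B)$, the element
$t=f(1-u_k)$ satisfies (\ref{eq:t}) for large $k$.
\end{proof}

Giordano and Ng also prove a version of Theorem \ref{Th:B} for subalgebras $\A$
of the corona which need not be self-adjoint. Let $\Lat(\A)$ consist of the
projections $p$ in the corona with $(1-p)\A p=0$. Let $\Alg(\Lat(\A))$ consist of
the $y$ in the corona with $(1-p)yp=0$ for all such $p$.

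\begin{thm}
(cf. \cite{GN}, Theorem 4.3)
Suppose that $\B$ is $\K$, or is $\sigma$-unital, stable, simple and purely
infinite. Let $\A$ be a separable norm-closed unital subalgebra of
$\Mul(\B)/\B$.

Then for each $x\in\Mul(\B)/\B$ there is $p\in\Lat(\A)$ with
$\|(1-p)xp\|=\dist(x,\A)$. In particular, $\Alg(\Lat(\A))=\A$.
\label{thm:reflexive}
\end{thm}

Here we must produce a projection, and this is where pure infiniteness is used.
We combine Proposition \ref{prop:excision} with the block diagonal method of
Arveson's proof of Voiculescu's theorem \cite{Arveson}, which also underlies
\cite{EK}. The following consequence of Theorem \ref{thm:classical} (3) will be
needed (\cite{Arveson}, Theorem 2). For a separable C*-algebra $\D$ of operators
on a separable Hilbert space, there are positive finite rank operators $k_n$ such
that, with strongly convergent sums,
\begin{equation}
\sum_nk_n^2=1\quad\text{and}\quad T-\sum_nk_nTk_n\text{ is compact for all }
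T\in\D.
\label{eq:arveson}
\end{equation}

Let $\B$, $\A$ and $x$ be as in Theorem \ref{thm:reflexive}. Fix a nonzero
projection $q\in\B$, of rank one if $\B=\K$. Each nonzero hereditary
sub-C*-algebra of $\B$ then contains a projection equivalent to $q$. Let $\phi$
be the state given by Lemma \ref{lem:HB} for $\A$ and $x$. Put
$\E=\pi^{-1}(C^*(\A,x))$, and let $(\sigma_0,\hh_0,\xi)$ be the GNS
representation of $\phi|_\E$. Let $(\sigma,\hh)$ be the direct sum of countably
infinitely many copies of $\sigma_0$. Both representations vanish on $\B$, so we
also regard them as representations of $C^*(\A,x)$. In particular $\hh$ is
separable.

\begin{lem}
Let $\eta_1,\dots,\eta_N\in\hh$, let $F\subset\E$ and $G\subset\B$ be finite, and
let $\epsilon>0$.

Then there are $w_1,\dots,w_N\in\B q$ such that, for all $i,j$, all $c\in F$ and
all $y\in G$,
$$\|w_i^*cw_j-\langle\sigma(c)\eta_j,\eta_i\rangle q\|<\epsilon
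\quad\text{and}\quad\|yw_j\|<\epsilon.$$
\label{lem:vectors}
\end{lem}

\begin{proof}
The second estimate follows from the first, on adding the elements
$y^*y\in\ker\sigma$ to $F$ and decreasing $\epsilon$.

Consider first the single vector $(\xi,0,0,\dots)$. Take $e$ from Proposition
\ref{prop:excision} with tolerance $\epsilon/4$. Choose $s\in\B$ with $s^*s=q$
and with $ss^*$ in the hereditary subalgebra generated by $(e-\frac12)_+$. Then
$s^*e^2s\geq q/4$. So $r=s(s^*e^2s)^{-1/2}$, with the inverse taken in $q\B q$,
satisfies $\|r\|\leq2$ and $r^*e^2r=q$. Hence $v=er$ satisfies
$\|v^*cv-\phi(c)q\|<\epsilon$ for $c\in F$.

In general we may assume, by density, that
$\eta_i=(\sigma_0(c_{i1})\xi,\dots,\sigma_0(c_{iM})\xi,0,\dots)$ with
$c_{im}\in\E$. Apply the first case $M$ times in succession to get
$v_1,\dots,v_M\in\B q$ such that $v_l^*c'v_m$ is as close as we like to
$\delta_{lm}\phi(c')q$ for all $c'=c_{il}^*cc_{jm}$ with $c\in F$. For $l\neq m$
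this uses the second estimate and the fact that the $v$'s already chosen lie in
$\B$. Now put $w_i=\sum_mc_{im}v_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reflexive}]
Choose $k_n$ as in (\ref{eq:arveson}) for $\D=\sigma(\E)$, and put
$\LL=\bigoplus_nk_n\hh$. For $c\in\E$, let $\tau(c)\in\bb(\LL)$ be the direct sum
of the compressions of $\sigma(c)$ to the spaces $k_n\hh$. The isometry
$U:\hh\to\LL$, $U\eta=(k_n\eta)_n$, satisfies
$U^*\tau(c)U=\sum_nk_n\sigma(c)k_n$. Let $(\eta_i)_{i\in I_n}$ be an orthonormal
basis of the $n$th summand of $\LL$, the finite sets $I_n$ being disjoint.

Take finite self-adjoint sets $F_1\subseteq F_2\subseteq\cdots\subset\E$,
containing $1$ and $b^2$, whose union $S$ has dense image in $\pi(\E)$. By Lemma
\ref{lem:vectors} we can choose $(w_j)_{j\in I_n}$ in $\B q$, for $n=1,2,\dots$
in turn, so that
$$\sum_{i\in I_1\cup\dots\cup I_n}\ \sum_{j\in I_n}
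\|w_i^*cw_j-\langle\tau(c)\eta_j,\eta_i\rangle q\|<2^{-n}\qquad(c\in F_n).$$
(For $i$ in an earlier block the inner product is $0$, and we put $w_i^*c$ in
$G$.) As the $F_n$ are self-adjoint, it follows that
\begin{equation}
\sum_{i,j}\|w_i^*cw_j-\langle\tau(c)\eta_j,\eta_i\rangle q\|<\infty
\qquad(c\in S).
\label{eq:summable}
\end{equation}

Consider the Hilbert $\B$-module $\LL\otimes q\B$, whose compact operators are
$\K(\LL)\otimes q\B q$. By (\ref{eq:summable}) with $c=1$, the formula
$W(\eta_i\otimes y)=w_iy$ defines a bounded module map
$W:\LL\otimes q\B\to\B$. By (\ref{eq:summable}) with $c=b^2$, we have
$\sum_i\|w_i^*b\|^2<\infty$. So $W^*y=\sum_i\eta_i\otimes w_i^*y$ exists for $y$
in the dense set $b\B$, and $W$ is adjointable.

Put $V=W(U\otimes1)$, and write $\equiv$ for equality modulo compact module maps.
By (\ref{eq:summable}) and (\ref{eq:arveson}),
$$V^*cV\equiv U^*\tau(c)U\otimes1\equiv\sigma(c)\otimes1$$
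for $c\in S$. This also holds for $c\in\B$, where all three terms are compact, and
so by density it holds for all $c\in\E$. In particular $V^*V\equiv1$. For
$R=cV-V(\sigma(c)\otimes1)$, expanding gives $R^*R\equiv0$, so $R\equiv0$.
Therefore
$$\rho:\bb(\hh)\to\Mul(\B)/\B,\qquad\rho(T)=\pi(V(T\otimes1)V^*),$$
is a *-homomorphism with kernel $\K(\hh)$, and $c\rho(T)=\rho(\sigma(c)T)$ for
all $c\in C^*(\A,x)$.

Let $P\in\bb(\hh)$ be the infinite repeat of the projection onto
$\overline{\sigma_0(\A)\xi}$, and put $p=\rho(P)$. Then
$$(1-p)cp=\rho((1-P)\sigma(c)P)\qquad(c\in C^*(\A,x)).$$
This vanishes for $c\in\A$, so $p\in\Lat(\A)$. The essential norm of an infinite
repeat is equal to its norm, and $\xi\in\sigma_0(\A)\xi$. Hence
$$\|(1-p)xp\|=\|(1-P)\sigma(x)P\|\geq\dist(\sigma_0(x)\xi,\sigma_0(\A)\xi)
\geq\dist(x,\A).$$
The reverse inequality holds because $(1-p)xp=(1-p)(x-a)p$ for all $a\in\A$.
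\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen,
\emph{Excising states of C*-algebras}, Canad. J. Math. \textbf{38} (1986),
1239--1260.

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of C*-algebras},
Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Dixmier} J. Dixmier, \emph{C*-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{EK} G. A. Elliott and D. Kucerovsky, \emph{An abstract
Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math.
\textbf{198} (2001), 385--409.

\bibitem{Farah} I. Farah, \emph{A new bicommutant theorem}, Pacific J. Math.
\textbf{288} (2017), 69--85.

\bibitem{FH} I. Farah and B. Hart, \emph{Countable saturation of corona
algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013), 35--56.

\bibitem{GN} T. Giordano and P. W. Ng, \emph{A relative bicommutant theorem: the
stable case of Pedersen's question}, Adv. Math. \textbf{342} (2019), 1--13;
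arXiv:1801.03992.

\bibitem{Hadwin} D. Hadwin, \emph{An asymptotic double commutant theorem for
C*-algebras}, Trans. Amer. Math. Soc. \textbf{244} (1978), 273--297.

\bibitem{Higson} N. Higson, \emph{On a technical theorem of Kasparov},
J. Funct. Anal. \textbf{73} (1987), 107--112.

\bibitem{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact
C*-algebras in the Cuntz algebra $\mathcal{O}_2$}, J. Reine Angew. Math.
\textbf{525} (2000), 17--53.

\bibitem{KM} D. Kucerovsky and M. Mathieu, \emph{Double relative commutants in
coronas of separable C*-algebras}, arXiv:1810.01413.

\bibitem{PedersenCC} G. K. Pedersen, \emph{The corona construction}, Operator
Theory: Proceedings of the 1988 GPOTS--Wabash Conference, Pitman Res. Notes Math.
Ser. \textbf{225}, Longman, Harlow, 1990, 49--92.

\bibitem{Voiculescu} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann
theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

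\end{thebibliography}

\end{document}
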